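\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eS}{\epsilon_{\mathcal{S}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{recipe}{Recipe}

\title{Optimal stable linear embeddings from Hilbert spaces to $\R^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many linear measurements are needed for the restricted isometry property, with constant $\delta$, on a set of unit vectors of a Hilbert space whose covering numbers are at most $\epsilon^{-s}$ for $\epsilon\le\eS$. Puy, Davies and Gribonval proved that $O(\delta^{-2}s\log(1/\eS))$ measurements suffice. We determine the optimal number, up to absolute constants, for all values of the three parameters. For small $\delta$ it is of order $(s/\delta^2)^{s/(s+6)}$. The construction also yields a bound for arbitrary sets that contains both Gordon's Gaussian-width bound and Jain's sharp Johnson--Lindenstrauss bound. When the measurement vectors must come from a prescribed distribution and the target norm is any $\ell_p$-norm, we lower the dependence on $\delta$ from $\delta^{-2}$ to $\delta^{-2s/(s+2)}$, which is optimal in that generality.
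\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{ost} recovery guarantees in compressive sensing rest on a near-isometry. Let $\cH$ be a real infinite-dimensional Hilbert space with unit sphere $\Sph$. A continuous linear map $L:\cH\to\R^m$ has the \emph{restricted isometry property} (RIP) with constant $\delta$ on $\cS\subset\Sph$ if
\[
1-\delta\le\norm{Lx}_2^2\le1+\delta\qquad\text{for all }x\in\cS .
\]
When $\cS$ consists of the normalised differences of points of a signal model $\Sigma$ (its normalised secant set), this says that $L$ nearly preserves all distances in $\Sigma$. We look for the smallest possible $m$. Equivalently, we estimate
\[
\Delta_m(\cS):=\inf_{L:\cH\to\R^m}\ \sup_{x\in\cS}\big|\norm{Lx}_2^2-\norm{x}^2\big| ,
\]
where $L$ ranges over continuous linear maps. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

\subsection{The dimension of $\cS$}

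Let $N_\cS(\epsilon)$ be the least number of closed balls of radius $\epsilon$, centred in $\cS$, that cover $\cS$. We work in the setting of Puy, Davies and Gribonval \cite{PDG}, which covers every set of finite upper box-counting dimension.

\begin{assumption}\label{as:dim}
The set $\cS\subset\Sph$ satisfies $N_\cS(\epsilon)\le\epsilon^{-s}$ for all $\epsilon\le\eS$, where $s\ge1$ and $\eS\in(0,1/2)$. We write $N_0:=\eS^{-s}$, so that $N_0>2^s$.\footnote{In \cite{PDG} the dimension is also required to be strictly less than $s$. This does not matter here: the lower bound in \eqref{eq:main} uses finite sets, and doubling $s$ changes \eqref{eq:pdg} only by a constant factor.}
\end{assumption}

\subsection{The bound for random maps}

The main theorem of \cite{PDG} (Theorem II.2 there) is the following. Let $L:\cH\to\R^m$ be a random continuous linear map, $p\ge1$, and $h(x)=\norm{Lx}_p^p-\E\norm{Lx}_p^p$. Suppose that Assumption~\ref{as:dim} holds and that
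\begin{equation}\label{eq:incr}
\Prob\{|h(x)-h(y)|\ge\lambda\norm{x-y}\}\le2e^{-m\min(c_1\lambda^2,c_2\lambda)}
\end{equation}
for all $\lambda\ge0$ and distinct $x,y\in\cS\cup\{0\}$. Then, for $\delta,\xi\in(0,1)$, one has $\sup_\cS|h|\le\delta$ with probability at least $1-\xi$ once
\begin{equation}\label{eq:pdg}
m\ge\frac{C}{\min(c_1,c_2)\,\delta^2}\max\{\log N_0,\ \log(6/\xi)\}.
\end{equation}

Generic chaining refines the factor $\log N_0$ \cite{KM,Dirksen1,Dirksen2} but leaves $\delta^{-2}$ in place. No analysis can remove this factor for i.i.d.\ rows used as drawn, since the central limit theorem gives an error of order $m^{-1/2}$ at a single point. The map has to be adapted to $\cS$. The construction in \cite{PDG} already depends on $\cS$, through a projection onto the span of a net. We find out how much such a dependence can gain.

\subsection{Contributions and organisation of the paper}

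We prove three results.
\begin{itemize}
\item First, we determine the optimal number of measurements under Assumption~\ref{as:dim}, uniformly in $s$, $\eS$ and $\delta$ (Theorem~\ref{th:main}). The correct exponent of $1/\delta$ is $2s/(s+6)$.
\item Second, we bound $\Delta_m(\cS)$ for an arbitrary set by the product of a Kolmogorov width and a local Gaussian width (Theorem~\ref{th:general}).
\item Third, for every $p\ge1$ and every i.i.d.\ measurement model with subexponential increments, we improve \eqref{eq:pdg} by selecting and rescaling random rows (Theorem~\ref{th:rows}).
\end{itemize}
Section~\ref{sec:main} states the first two results. Section~\ref{sec:construction} describes the construction and states the third. Examples follow in Section~\ref{sec:examples}, and earlier work is compared in Section~\ref{sec:related}. The proofs are in the appendices.

\section{The optimal number of measurements}\label{sec:main}

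\subsection{Main result}

Let $m^*(s,\eS,\delta)$ be the least $m$ such that every set satisfying Assumption~\ref{as:dim} admits a map into $\R^m$ with the RIP with constant $\delta$. Define
\[
M_1:=\min\Big\{\sqrt{N_0},\ \frac{\log(3+\delta^4N_0)}{\delta^2}\Big\},\qquad
M_2:=\min\Big\{N_0,\ \Big(\frac{s}{\delta^2}\Big)^{\frac{s}{s+4}}\Big\},\qquad
M_3:=\Big(\frac{s}{\delta^2}\Big)^{\frac{s}{s+6}} .
\]

\begin{theorem}\label{th:main}
For all $s\ge1$ and $\eS,\delta\in(0,1/2)$,
\begin{equation}\label{eq:main}
c\,(M_1+M_2+M_3)\le m^*(s,\eS,\delta)\le C\,(M_1+M_2+M_3).
\end{equation}
Moreover, for each $s$ there is a single compact set satisfying Assumption~\ref{as:dim} with $\Delta_m(\cS)\ge c\,m^{-1/2-3/s}$ for all $m\ge1$.
\end{theorem}

The upper bound is proved in Appendix~\ref{app:upper} and the lower bounds in Appendix~\ref{app:lower}. The comparison with \eqref{eq:pdg} is as follows.
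\begin{itemize}
\item Each $M_i$ is at most $C\delta^{-2}\log N_0$, so the new bound is never worse, up to a constant.
\item $M_1$ and $M_2$ stay bounded as $\delta\to0$. Hence $m^*$ is eventually of order $(s/\delta^2)^{s/(s+6)}$, a polynomial saving for every $s$. For $s=2$, the rate $\delta^{-2}$ becomes $\delta^{-1/2}$.
\item If $\delta\ge N_0^{-1/5}$, then $M_1\ge c\,\delta^{-2}\log N_0$. In this range no linear map beats \eqref{eq:pdg} in the worst case.
\end{itemize}

\subsection{A bound for arbitrary sets}

The Gaussian width $w(A)$ of $A\subset\cH$ is the supremum of $\E\max_{x\in F}\scp{g}{x}$ over finite $F\subset A$, where $g$ is a standard Gaussian vector in the span of $F$. A single point has width zero.

\begin{definition}[Widths]
The Kolmogorov width of $\cS$ is $d_k(\cS):=\inf_V\sup_{x\in\cS}\operatorname{dist}(x,V)$, where $V$ ranges over subspaces of dimension at most $k$. The local Gaussian width $w_N(\cS)$ is the infimum of all $w$ such that $\cS$ is a union of at most $N$ sets of Gaussian width at most $w$.
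\end{definition}

\begin{theorem}\label{th:general}
For every totally bounded $\cS\subset\cH$ and every integer $k\ge1$,
\[
\Delta_{65k}(\cS)\le C\,\frac{d_k(\cS)\,w_{k^2}(\cS)}{\sqrt k}.
\]
\end{theorem}

For symmetric sets, Gordon's theorem \cite{Gordon} gives this inequality with the radius $d_0(\cS)$ and the full width $w_1(\cS)$. Theorem~\ref{th:general} reduces both factors. In particular, a union of $k^2$ sets costs no more than the widest of them.

\section{A generic construction of $L$}\label{sec:construction}

\subsection{Chaining from $k^2$ roots}

The usual chaining argument organises a set as a tree. We use up to $k^2$ trees and make the map exact at their roots.

\begin{definition}[Forest]
A $(k,\Gamma)$-forest is a finite rooted forest with at most $k^2$ roots and the following data. Each vertex $v$ carries a point $x_v\in\cH$. Each non-root vertex $v$, with parent $v^-$, has a link $u_v:=x_v-x_{v^-}$ and carries a number $t_v\ge1$. We require
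\[
\sum_v e^{-t_v}\le k^2\qquad\text{and}\qquad\sum_{v\in\pi}\sqrt{t_v}\,\norm{u_v}\le\Gamma
\]
for every path $\pi$ descending from a root. Both sums are over non-root vertices.
\end{definition}

\begin{proposition}\label{prop:forest}
Let $\cS\subset\cH$ be totally bounded. Suppose that each finite subset of $\cS$ is among the points of some $(k,\Gamma)$-forest whose points all lie in $\cS$. Then $\Delta_{65k}(\cS)\le C\,d_k(\cS)\,\Gamma/\sqrt k$.
\end{proposition}

This is proved in Appendix~\ref{app:forest}. Both upper bounds of Section~\ref{sec:main} follow from it.

\subsection{Dimensionality reduction by partial colouring}

For matrices, $\norm{\cdot}$ is the operator norm, and $\scp{\cdot}{\cdot}$ and $\norm{\cdot}_F$ are the Frobenius inner product and norm.

\begin{lemma}\label{lem:colour}
Let $r\ge64$. Let $\cM$ be either the space of symmetric $r\times r$ matrices, with $\sigma:=\sqrt r$, or the space of diagonal ones, with $\sigma:=1$. Let finitely many $A_l\in\cM$ and $\lambda_l\ge0$ satisfy $\sum_l e^{-\lambda_l^2}\le r\sigma^2/64$. Then there is $Q\in\cM$ with
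\[
\norm{Q}\le1,\qquad\operatorname{rank}(I+Q)\le3r/4,\qquad|\scp{A_l}{Q}|\le9\lambda_l\norm{A_l}_F/\sigma\quad\text{for all }l.
\]
\end{lemma}

The diagonal case is a form of the Lovett--Meka theorem \cite{LM}. The symmetric case is Jain's \cite[Proposition 3.1]{Jain}, extended to general matrices $A_l$ and unequal thresholds. Appendix~\ref{app:colour} gives a short proof of both.

\begin{recipe}[Construction of $L$]\leavevmode
\begin{enumerate}
\item Keep exactly the component of $x$ in a $k$-dimensional subspace close to $\cS$. Work with the residual from now on.
\item Reduce the dimension to $O(k^3)$, exactly on the span of the roots and with a Gaussian matrix on its orthogonal complement.
\item Repeatedly apply a matrix $B$ with $B^\top B=I+Q$, where $Q$ comes from Lemma~\ref{lem:colour}. Give threshold $0$ to the roots and $\sqrt{t_v}$ to the links. Add constraints that control the operator norms of the products of successive matrices $B$.
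\item Stop when the dimension is at most $64k$.
\end{enumerate}
\end{recipe}

The added constraints in step 3 deal with the fine scales. Once $t_v$ exceeds the current dimension, the threshold $\sqrt{t_v}$ says nothing, and the squared length of $u_v$ could double at every round.

\subsection{Prescribed measurement vectors and arbitrary $p$}

Suppose now that the measurement vectors must be drawn from the law of a random vector $a\in\cH$. Fix $p\ge1$, assume $\E|\scp ax|^p<\infty$ on $\cS$, and put $h_x(a):=|\scp ax|^p-\E|\scp ax|^p$.

\begin{assumption}\label{as:rows}
There is $K>0$ such that $\E\exp\big(|h_x(a)-h_y(a)|/(K\norm{x-y})\big)\le2$ for all distinct $x,y\in\cS\cup\{0\}$.
\end{assumption}

This is the one-row form of \eqref{eq:incr}. Up to the normalisation of $K$, it is the property through which \eqref{eq:incr} is verified for all the random maps constructed in \cite{PDG}; see Appendix C there.

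\begin{theorem}\label{th:rows}
Let Assumptions \ref{as:dim} and \ref{as:rows} hold, and let $0<\delta<K$, $\xi\in(0,1)$ and $\kappa:=K^2/\delta^2$. With a large absolute constant $C_0$, set
\[
k:=\Big\lceil C_0\min\{N_0,\ \kappa\log(3+N_0/\kappa)\}+C_0(s\kappa)^{\frac s{s+2}}\Big\rceil .
\]
Draw $k^4\lceil\log_2(1/\xi)\rceil$ independent copies of $a$. With probability at least $1-\xi$, there are $m\le384k$ of them, say $a_1,\dots,a_m$, and weights $\omega_i\ge0$ of sum one, such that $Lx:=(\omega_i^{1/p}\scp{a_i}x)_{i\le m}$ satisfies
\[
\sup_{x\in\cS}\big|\norm{Lx}_p^p-\E|\scp ax|^p\big|\le\delta .
\]
The resulting exponent $2s/(s+2)$ of $1/\delta$ cannot be lowered, even for $p=2$.
\end{theorem}

The proof is in Appendix~\ref{app:rows}. One always has $k\le C\kappa\log N_0$, which is the order given by \eqref{eq:pdg}.

\section{Examples}\label{sec:examples}

\subsection{Unions of sets and recovery of known results}

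Let $\cS\subset\Sph$ be a union of $N$ sets of Gaussian width at most $w$. Split them into at most $k^2$ groups of at most $\lceil N/k^2\rceil$ sets. By Gaussian concentration, each group has width at most $w+\sqrt{2\log\lceil N/k^2\rceil}$. Hence
\[
\Delta_{65k}(\cS)\le C\big(w+\sqrt{\log\lceil N/k^2\rceil}\big)/\sqrt k .
\]
For the normalised secants of $n$ points, $w=0$ and $N\le n^2$. We recover Jain's bound $m=O(\delta^{-2}\log(2+\delta^2n))$ \cite{Jain}. For $w=0$ and $k\ge\sqrt N$ the error vanishes, which is the Barvinok--Pataki bound \cite{Barvinok,Pataki} up to a constant.

\subsection{Parametric families}

Let $\cS$ be the image of $[0,1]^D$ under an $\alpha$-H\"older map into $\Sph$. Subdividing the cube gives $d_k(\cS)=O(k^{-\alpha/D})$ and, by Dudley's entropy bound on each subcube, $w_{k^2}(\cS)=O(k^{-2\alpha/D})$. So $O(\delta^{-2D/(D+6\alpha)})$ measurements suffice, with a constant depending on the family.

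For instance, let $\gamma:[0,1]\to\cH$ be an injective $C^2$ curve with nonvanishing derivative. The map $\psi(u,v)=\int_0^1\gamma'(v+t(u-v))\,dt$ is Lipschitz and nowhere zero, and every normalised secant has the form $\pm\psi/\norm\psi$. Thus $O(\delta^{-1/2})$ measurements preserve all distances on the curve within a factor $1\pm\delta$.

\subsection{Rank-one projections}

Measure a matrix $X$ by $y^\top Xz$, with independent standard Gaussian vectors $y$ and $z$. By \cite[Appendices C and D]{PDG}, Assumption~\ref{as:rows} holds for the Frobenius norm with $p=1$ and an absolute $K$. Theorem~\ref{th:rows} gives the $\ell_1$ form of the RIP with $C(N_0+(s/\delta^2)^{s/(s+2)})$ measurements, each still of rank one.

\section{Related works}\label{sec:related}

\subsection{Finite sets}

The closest work is that of Jain \cite{Jain}, who proved the Larsen--Nelson conjecture by iterating a matrix partial colouring. The rank-reduction step, and the observation that it tolerates a quadratic number of constraints, are taken from that paper. Matching lower bounds for finite sets are due to Larsen and Nelson \cite{LN1,LN2} and to Alon and Klartag \cite{AK}, so the term $M_1$ is essentially known. These bounds depend on cardinality and do not apply to infinite sets. What is added here is the chaining across the rounds of rank reduction, the control of operator norms that it requires, and the two-scale examples behind $M_2$ and $M_3$. Those examples start from the comparison of rank and Frobenius norm also used in \cite{LN1}.

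\subsection{Maps adapted to the set}

B{\l}asiok and Tsourakakis \cite{BT} keep a subspace exactly and apply a random matrix to the residual. Steps 1 and 2 of our recipe use this device. Combining it with Gordon's theorem gives, under Assumption~\ref{as:dim}, the exponent $2s/(s+4)$ up to logarithms. Theorem~\ref{th:main} is polynomially better than this combination too.

\subsection{Works with similar proof techniques}

For signs and weights, partial colouring was combined with chaining by Matou\v sek \cite{Matousek} and by Mendelson \cite{Mendelson}. Li \cite{Li} recently used this approach for subspaces of $L_p$ of fixed dimension. Theorem~\ref{th:rows} adapts the method to subexponential increments, and we claim no novelty for the method itself. The potential in Appendix~\ref{app:colour} is of the multiplicative-weights type used by Levy, Ramadas and Rothvoss \cite{LRR}.

\section{Conclusion}

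Under Assumption~\ref{as:dim}, the worst-case error of $m$ measurements decays as $m^{-1/2}$ for random rows, as $m^{-1/2-1/s}$ for selected and rescaled rows, and as $m^{-1/2-3/s}$ for the best linear map. The last two rates require knowledge of $\cS$, and we have not addressed the cost of computing the maps. Our lower bounds concern general subsets of the sphere. We do not know whether normalised secant sets allow a better exponent.

\appendices

\section{Basic tools and proof of Lemma~\ref{lem:colour}}\label{app:colour}

\subsection{Basic tools}

We write $P_V$ for the orthogonal projection onto $V$. Facts (T1)--(T3) are standard, see \cite{Vershynin}. Fact (T4) is Talagrand's majorising measure theorem \cite{Talagrand}.

(T1) The unit sphere of $\R^q$ has an $\epsilon$-net of at most $(1+2/\epsilon)^q$ points. For a $1/2$-net, $\norm z\le2\max_y\scp zy$ for all $z\in\R^q$. For a $1/4$-net and symmetric $Q$, $\norm Q\le2\max_y|y^\top Qy|$.

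(T2) Let $G$ have $n$ rows and independent $\mathcal N(0,1/n)$ entries. Then $\Prob\{\norm{Gz}>(1+\sqrt{2t/n})\norm z\}\le e^{-t}$. For a finite set $Z$ and a standard Gaussian vector $g$,
\[
\E\max_{z\in Z}\big|\norm{Gz}-\norm z\big|\le Cn^{-1/2}\,\E\max_{z\in Z}|\scp gz| .
\]

(T3) If $\E Y=0$ and $\E e^{|Y|}\le2$, then the mean of $n$ independent copies of $Y$ has modulus at least $\lambda$ with probability at most $2e^{-cn\min(\lambda^2,\lambda)}$.

(T4) A finite set $A\subset\cH$ has nested partitions $\mathcal A_n$ with $\mathcal A_0=\{A\}$, $|\mathcal A_n|\le2^{2^n}$, and $\sum_{n\ge0}2^{n/2}\operatorname{diam}A_n(x)\le Cw(A)$ for all $x\in A$. Here $A_n(x)$ is the cell of $\mathcal A_n$ containing $x$.

\subsection{Proof of Lemma~\ref{lem:colour}}

Discard the zero matrices, normalise $\norm{A_l}_F=1$, and add each $-A_l$ to the family with the same $\lambda_l$. Now $\sum_le^{-\lambda_l^2}\le r\sigma^2/32$. The set
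\[
\Omega:=\{Q\in\cM:\ \norm Q\le1,\ \ \sigma\scp{A_l}Q\le9\lambda_l\text{ for all }l\}
\]
is compact, symmetric and contains $0$. Let $Q$ minimise over $\Omega$ the function
\[
\Psi(Q):=\sum_l\phi_l(Q)-\frac{\norm Q_F^2}r,\qquad
\phi_l(Q):=\exp\Big(\lambda_l\sigma\scp{A_l}Q-\lambda_l^2-8\lambda_l^2\frac{\norm Q_F^2}r\Big).
\]
Since $\norm Q_F^2\le r$ and $\Psi(Q)\le\Psi(0)$, we have $\sum_l\phi_l(Q)\le r\sigma^2/32+1$. Call $l$ tight if $\sigma\scp{A_l}Q=9\lambda_l$. A tight index has $\phi_l(Q)\ge1$, so there are at most $r\sigma^2/32+1$ of them.

Let $U$ be the sum of the eigenspaces of $Q$ with eigenvalues in $(-1,1)$, and suppose that $\dim U>r/2$. In both cases, the matrices $Z\in\cM$ with $Z=P_UZP_U$ form a space of dimension more than $r\sigma^2/8$. Let $\mathcal E$ be its subspace orthogonal to $Q$ and to all tight $A_l$. Then
\[
D:=\dim\mathcal E\ge r\sigma^2/8-r\sigma^2/32-2\ge r\sigma^2/16 .
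\]
For small $Z\in\mathcal E$ we have $Q+Z\in\Omega$ and $\norm{Q+Z}_F^2=\norm Q_F^2+\norm Z_F^2$. So $Z\mapsto\Psi(Q+Z)$ has a local minimum at $0\in\mathcal E$. Yet its Laplacian there equals
\[
\sum_l\phi_l(Q)\lambda_l^2\Big(\sigma^2\norm{P_{\mathcal E}A_l}_F^2-\frac{16D}r\Big)-\frac{2D}r<0,
\]
a contradiction. Hence at least $r/2$ eigenvalues of $Q$ are $\pm1$. After replacing $Q$ by $-Q$ if necessary, at least $r/4$ of them are $-1$. \qed

\section{Proof of Proposition~\ref{prop:forest}}\label{app:forest}

We first treat a single forest.

\begin{lemma}\label{lem:finite}
Let a $(k,\Gamma)$-forest lie in a finite-dimensional Euclidean space $X$, with $\norm{x_v}\le d$ for all $v$. Then there is a linear map $L:X\to\R^{64k}$ with
\[
\max_v\big|\norm{Lx_v}^2-\norm{x_v}^2\big|\le C\big(d\,\Gamma/\sqrt k+\Gamma^2/k\big).
\]
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: reduction to dimension $O(k^3)$.} Let $W$ be the span of the points at the roots, $n=64k^3$ and $r_0=k^2+n$. With $G$ as in (T2), define
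\[
L_0x:=(P_Wx,\ G(x-P_Wx))\in\R^{r_0}.
\]
Put $z_v=x_v-P_Wx_v$. It vanishes at the roots, and $\norm{z_v-z_{v^-}}\le\norm{u_v}$, so $\norm{z_v}\le\Gamma$. Apply the first part of (T2) to $z_v-z_{v^-}$ with $t=t_v+\log(4k^2)$. With probability at least $3/4$, all links satisfy
\begin{equation}\label{eq:link0}
\norm{L_0u_v}\le C\big(1+\sqrt{t_v/r_0}\big)\norm{u_v}.
\end{equation}
For $y\ge\sqrt2$, the probability that $|\scp g{z_v-z_{v^-}}|>y\sqrt{t_v}\norm{u_v}$ for some $v$ is at most $2\sum_ve^{-y^2t_v/2}\le2k^2e^{1-y^2/2}$. Outside this event, summing along paths gives $\max_v|\scp g{z_v}|\le y\Gamma$. Hence $\E\max_v|\scp g{z_v}|\le C\Gamma\sqrt{\log(2k)}$. By (T2) and Markov's inequality, with probability at least $3/4$ we have $\max_v|\norm{Gz_v}-\norm{z_v}|\le C\Gamma/k$, and then
\begin{equation}\label{eq:err0}
\max_v\big|\norm{L_0x_v}^2-\norm{x_v}^2\big|\le C\Gamma^2/k .
\end{equation}
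Fix $G$ satisfying \eqref{eq:link0} and \eqref{eq:err0}.

\emph{Step 2: the rounds.} Let $r_{i+1}=\lfloor3r_i/4\rfloor$, and let $J$ be the first index with $r_J\le64k$. For $i<J$ we have $r_i\le2r_{i+1}$, and $\sum_{i<J}r_i^{-1/2}\le C/\sqrt k$. Also $(4/3)^{J-1}\le2k^2$, which implies $J\le6k^2$.

For $i<J$ we construct a symmetric $r_i\times r_i$ matrix $Q_i$ and a map $B_i:\R^{r_i}\to\R^{r_{i+1}}$ with $B_i^\top B_i=I+Q_i$. Write $L_{i+1}=B_iL_i$, and $B_{h,i}=B_{i-1}\cdots B_h$ for $h\le i$, with $B_{h,h}=I$. Put $T_{h,i}=B_{h,i}B_{h,i}^\top$, $\theta=2^{-16}$ and $q_i=\lfloor\theta r_i\rfloor$. Let $E_{h,i}$ be spanned by $q_i$ leading eigenvectors of $T_{h,i}$. We abbreviate $y^{\otimes2}=yy^\top$.

We take $Q_i$ from the symmetric case of Lemma~\ref{lem:colour}, applied to the following matrices:
\begin{enumerate}
\item[(a)] $(L_ix_v)^{\otimes2}$ for each root $v$, with $\lambda=0$;
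\item[(b)] $(L_iu_v)^{\otimes2}$ and $(L_ix_v)^{\otimes2}-(L_ix_{v^-})^{\otimes2}$ for each non-root $v$, with $\lambda=\sqrt{t_v}$;
\item[(c)] $T_{h,i}$ for each $h\le i$, with $\lambda=0$;
\item[(d)] if $q_i\ge1$, for each $h\le i$, the matrices $y^{\otimes2}$ with $y$ in a $1/4$-net of at most $9^{q_i}$ points of the unit sphere of $E_{h,i}$, with $\lambda=\sqrt{3q_i}$.
\end{enumerate}
The lemma applies because $\sum e^{-\lambda^2}\le k^2+2k^2+J+J\le15k^2\le r_i^2/64$. The matrix $I+Q_i$ is positive semidefinite of rank at most $r_{i+1}$, so $B_i$ exists.

\emph{Step 3: operator norms.} We claim that
\begin{equation}\label{eq:op}
\norm{B_{h,i}}^2\le C\,r_h/r_i\qquad(0\le h\le i\le J).
\end{equation}
By (c), $\operatorname{tr}T_{h,i+1}=\scp{I+Q_i}{T_{h,i}}=\operatorname{tr}T_{h,i}$, so all these traces equal $r_h$. The $(q_i+1)$-th eigenvalue of $T_{h,i}$ is therefore at most $r_h/(\theta r_i)$, and
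\[
T_{h,i}\preceq\norm{T_{h,i}}\,P+\frac{r_h}{\theta r_i}\,I,\qquad P:=P_{E_{h,i}} .
\]
By (d) and (T1), $\norm{PQ_iP}\le18\sqrt{3\theta}\le1/8$. Thus $\norm{B_iP}^2\le9/8$, while $\norm{B_i}^2\le2$. Since $T_{h,i+1}=B_iT_{h,i}B_i^\top$, the numbers $\alpha_i=\norm{T_{h,i}}\,r_i/r_h$ satisfy
\[
\alpha_h=1,\qquad\alpha_{i+1}\le\frac34\Big(\frac98\,\alpha_i+\frac2\theta\Big).
\]
By induction $\alpha_i\le10/\theta$, which proves \eqref{eq:op}.

\emph{Step 4: lengths of the links.} We claim that, for all $i\le J$,
\begin{equation}\label{eq:link}
\norm{L_iu_v}\le C\big(1+\sqrt{t_v/r_i}\big)\norm{u_v}.
\end{equation}
If $t_v>r_0$, this follows from \eqref{eq:link0} and \eqref{eq:op} with $h=0$. Otherwise let $h\le i$ be the largest index with $r_h\ge t_v$. By (b), \eqref{eq:link0} and the geometric decay of the $r_j$,
\[
\norm{L_hu_v}^2\le\norm{L_0u_v}^2\prod_{j<h}\big(1+9\sqrt{t_v/r_j}\big)\le C\norm{u_v}^2 .
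\]
If $h=i$, we are done. If $h<i$, then $r_h\le2r_{h+1}<2t_v$, and \eqref{eq:op} gives \eqref{eq:link}.

\emph{Step 5: the error.} Let $R_i=\max_v\norm{L_ix_v}$ and
\[
e_i(v):=\norm{L_{i+1}x_v}^2-\norm{L_ix_v}^2=\scp{Q_i}{(L_ix_v)^{\otimes2}} .
\]
By (a), $e_i$ vanishes at the roots. For any vectors $y$ and $z$, both $\norm{y^{\otimes2}-z^{\otimes2}}_F$ and $|\scp{Q_i}{y^{\otimes2}-z^{\otimes2}}|$ are at most $\norm{y-z}\norm{y+z}$. Together with (b) and \eqref{eq:link}, this gives
\[
|e_i(v)-e_i(v^-)|\le2R_i\min\big\{1,9\sqrt{t_v/r_i}\big\}\norm{L_iu_v}\le CR_i\sqrt{t_v/r_i}\,\norm{u_v}.
\]
Summing along paths, $|e_i(v)|\le CR_i\Gamma/\sqrt{r_i}$ for every $v$. In particular $R_{i+1}\le R_i+C\Gamma/\sqrt{r_i}$. With \eqref{eq:err0}, we get $R_i\le d+C\Gamma/\sqrt k$ for all $i$. Therefore
\[
\sum_{i<J}|e_i(v)|\le C\big(d+\Gamma/\sqrt k\big)\Gamma/\sqrt k .
\]
Adding \eqref{eq:err0} proves the lemma with $L=L_J$.
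\end{IEEEproof}

We now prove the proposition. Let $d>d_k(\cS)$, and choose $V$ of dimension at most $k$ with $\norm{x-P_Vx}\le d$ on $\cS$. If $\Gamma\ge d\sqrt k$, the map $P_V$ already has error at most $d^2\le d\Gamma/\sqrt k$.

Otherwise fix $\eta>0$, and let $X\subset V^\perp$ be the span of a finite $\eta$-net contained in $(I-P_V)\cS$. Then $P_X\cS$ spans $X$, and
\[
0\le\norm x^2-\norm{P_Vx}^2-\norm{P_Xx}^2\le\eta^2\qquad(x\in\cS).
\]
Take finite sets $\cS_1\subset\cS_2\subset\cdots$ with dense union in $\cS$, such that $P_X\cS_1$ spans $X$. Applying $P_X$ to a forest for $\cS_j$ gives a $(k,\Gamma)$-forest with norms at most $d$. Lemma~\ref{lem:finite} yields $L^{(j)}:X\to\R^{64k}$ with error at most $Cd\Gamma/\sqrt k$ on $P_X\cS_j$. These maps are uniformly bounded on a spanning set, so a subsequence converges. The limit $L$ obeys the same error bound on $P_X\cS$. The map $x\mapsto(P_Vx,LP_Xx)$ shows that $\Delta_{65k}(\cS)\le Cd\Gamma/\sqrt k+\eta^2$. Let $\eta\to0$ and $d\to d_k(\cS)$. \qed

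\section{Proof of the upper bounds}\label{app:upper}

\subsection{Proof of Theorem~\ref{th:general}}

Let $w>w_{k^2}(\cS)$. A finite subset of $\cS$ splits into at most $k^2$ sets $A$ with $w(A)\le w$. For each $A$ take the partitions of (T4), up to the first one made of singletons. Their cells form a tree with root $A$. Give each cell one of its points, and put $t_v=2^{n+1}$ at depth $n\ge1$. Each tree contributes at most $\sum_{n\ge1}(2/e^2)^{2^n}\le1$ to $\sum_ve^{-t_v}$. The sum along the path leading to $\{x\}$ is at most $\sum_{n\ge1}2^{(n+1)/2}\operatorname{diam}A_{n-1}(x)\le Cw$. So Proposition~\ref{prop:forest} applies with $\Gamma=Cw$. \qed

\subsection{Upper bound in Theorem~\ref{th:main}}

Fix $k\ge1$ and let $\epsilon=\min(\eS,k^{-2/s})$. Let $\cC_j\subset\cS$ be a minimal $2^{-j}\epsilon$-net, so that $|\cC_j|\le2^{js}\max(N_0,k^2)$. Given a finite $\cS'\subset\cS$, choose $J\ge1$ with $|\cS'|\le2^{Js}$. Use $\cC_0,\dots,\cC_{J-1},\cS'$ as levels $0,\dots,J$. Join each point of level $j\ge1$ to a nearest point of level $j-1$. This link has length at most $2^{1-j}\epsilon$. Note that $\sum_{j\ge1}(2/e^2)^{js}<3/8$.

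If $k^2\ge N_0$, take level $0$ as the roots and $t_v=2js$ at level $j\ge1$. This is a $(k,\Gamma)$-forest with $\Gamma=C\sqrt s\,k^{-2/s}$.

If $k^2<N_0$, add a single root, carrying any point of $\cS$, above level $0$. Take $t_v=\tau+2js$ at level $j\ge0$, where $\tau=\log(3N_0/k^2)>1$. This is a $(k,\Gamma)$-forest with $\Gamma=C(\sqrt\tau+\sqrt s\,k^{-2/s})$.

We always have $d_k(\cS)\le1$. If $k\ge N_0$, the span of a $k^{-1/s}$-net shows that $d_k(\cS)\le k^{-1/s}$. Proposition~\ref{prop:forest} gives
\begin{equation}\label{eq:rates}
\Delta_{65k}(\cS)\le\frac C{\sqrt k}\times
\begin{cases}
\sqrt{\log(3N_0/k^2)}+\sqrt s\,k^{-2/s},&k<\sqrt{N_0},\\
\sqrt s\,k^{-2/s},&\sqrt{N_0}\le k<N_0,\\
\sqrt s\,k^{-3/s},&k\ge N_0 .
\end{cases}
\end{equation}
Take $k=\lceil C_0(M_1+M_2+M_3)\rceil$ with $C_0\ge1$.
\begin{itemize}
\item If $k<\sqrt{N_0}$, then $k\ge C_0\delta^{-2}\log(3+\delta^4N_0)\ge\delta^{-2}$. Hence $\log(3N_0/k^2)\le2\log(3+\delta^4N_0)\le2k\delta^2/C_0$.
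\item If $k<N_0$, then $k\ge C_0(s/\delta^2)^{s/(s+4)}$, so $k^{1+4/s}\ge C_0s/\delta^2$.
\item In all cases $k^{1+6/s}\ge C_0s/\delta^2$.
\end{itemize}
So \eqref{eq:rates} is at most $C\delta/\sqrt{C_0}$, which is less than $\delta$ for a large absolute $C_0$. \qed

\section{Proof of the lower bounds in Theorem~\ref{th:main}}\label{app:lower}

\begin{lemma}\label{lem:hard}
Fix $e_0\in\Sph$, integers $1\le t\le m$, and $0<\rho_2\le\rho_1\le1$. There is a set $\cS\subset\Sph$, within distance $2\rho_1$ of $e_0$, such that
\[
|\cS|\le36m^25^t,\qquad N_\cS(2\rho_2)\le6m,\qquad N_\cS(4\rho_1)=1,\qquad\Delta_m(\cS)\ge\frac{\rho_1\rho_2}{13}\sqrt{\frac tm}.
\]
\end{lemma}

\begin{IEEEproof}
Let $n=t\lceil2m/t\rceil\in[2m,3m]$, and extend $e_0$ to an orthonormal family $e_0,\dots,e_n$. Split $e_1,\dots,e_n$ into $n/t$ blocks of size $t$. For each block take a $1/2$-net of the unit sphere of its span, with at most $5^t$ points. Let $Y$ be the union of these nets. Let $\cS$ consist of the normalisations of the vectors
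\[
z=e_0+\eta_1\rho_1e_i+\eta_2\rho_2y,\qquad\eta_1,\eta_2\in\{\pm1\},\quad1\le i\le n,\quad y\in Y .
\]
We have $1\le\norm z^2\le5$, and normalisation is $1$-Lipschitz outside the open unit ball. So $\cS$ lies within $2\rho_1$ of $e_0$, and fixing $(\eta_1,i)$ splits it into $2n$ sets of diameter at most $2\rho_2$. This gives the first three claims.

Let $L:\cH\to\R^m$ have error $\delta$ on $\cS$, and put $\beta(x,y)=\scp{Lx}{Ly}-\scp xy$. Then $|\beta(z,z)|\le5\delta$, and
\[
\sum_{\eta_1,\eta_2}\eta_1\eta_2\,\beta(z,z)=8\rho_1\rho_2\,\beta(e_i,y).
\]
Hence $|\beta(e_i,y)|\le5\delta/(2\rho_1\rho_2)$ for all $i$ and $y$.

The matrix $(\beta(e_i,e_j))_{1\le i,j\le n}$ has the eigenvalue $-1$ with multiplicity at least $n-m\ge n/2$. Its squared entries thus sum to at least $n/2$. There are $n^2/t$ pairs of a row and a block, so for one pair the squared entries sum to at least $t/(2n)\ge t/(6m)$. By (T1), $\beta(e_i,y)\ge\frac12\sqrt{t/(6m)}$ for some $i$ and $y$. The last claim follows since $5\sqrt6<13$.
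\end{IEEEproof}

We turn to \eqref{eq:main}. Every subset of $\Sph$ with at most $N_0$ points satisfies Assumption~\ref{as:dim}. This includes a $1/4$-net of the unit sphere in dimension $\lfloor\log_9N_0\rfloor$. By (T1), a map with error $\delta<1/2$ on this net is injective on that subspace. Hence $m^*\ge\max(1,\lfloor\log_9N_0\rfloor)$.

Put $m=\max(m^*,\lceil\log_2N_0\rceil)$. Then $s\le m\le Cm^*$, and $\Delta_m(\cS)\le\delta$ for every $\cS$ satisfying Assumption~\ref{as:dim}. It suffices to show that $m\ge cM_i$ for each $i$.

\emph{The term $M_3$.} Apply Lemma~\ref{lem:hard} with $t=\lfloor s\rfloor$, $\rho_1=m^{-1/s}/24$ and $\rho_2=m^{-2/s}/360$. If $\epsilon<4\rho_1$, then $\epsilon^{-s}\ge6m$. If $\epsilon<2\rho_2$, then $\epsilon^{-s}\ge180^sm^2\ge|\cS|$. So Assumption~\ref{as:dim} holds, and $\delta\ge c\sqrt s\,m^{-1/2-3/s}$. This gives $m\ge cM_3$.

\emph{The term $M_2$.} We may assume $6m\le N_0$. Keep $t$ and $\rho_2$, and take $\rho_1=1$. Assumption~\ref{as:dim} still holds, since $\epsilon^{-s}\ge N_0\ge6m$ for all $\epsilon\le\eS$. So $\delta\ge c\sqrt s\,m^{-1/2-2/s}$, and $m\ge cM_2$.

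\emph{The term $M_1$.} We may assume $180m^2\le N_0$. Take $\rho_1=\rho_2=1$ and $t=\lfloor\log_5(N_0/(36m^2))\rfloor\in[1,m]$. Then $|\cS|\le N_0$, so $\mu:=m\delta^2\ge t/169\ge1/169$. It follows that $N_0/m^2\le36\cdot5^{t+1}\le e^{C\mu}$ and
\[
\log(3+\delta^4N_0)=\log(3+\mu^2N_0/m^2)\le C\mu .
\]
Thus $m\ge cM_1$.

\emph{A single set.} For each $m=2^j$, $j\ge0$, take the set of Lemma~\ref{lem:hard} with $t=1$, $\rho_1=2^{-10}m^{-1/s}$ and $\rho_2=2^{-10}m^{-2/s}$. Let $\cS$ be the union of these sets and $\{e_0\}$. It is compact, and $\Delta_m(\cS)\ge cm^{-1/2-3/s}$ for all $m$ by monotonicity.

Fix $\epsilon\le1/2$ and put $R=(512\epsilon)^{-s}$. One ball at $e_0$ covers the sets with $m\ge R$. Each set with $\sqrt R\le m<R$ needs at most $6m$ balls, and each set with $m<\sqrt R$ at most $180m^2$. Summing over powers of two, $N_\cS(\epsilon)\le1+252R\le\epsilon^{-s}$. \qed

\section{Proof of Theorem~\ref{th:rows}}\label{app:rows}

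\subsection{Selection of the rows}

Rescale $a$ so that $K=1$. By independent repetition, it is enough to succeed with probability $1/2$ from $n=k^4$ copies $a_1,\dots,a_n$. Note that $k\ge C_0$ is large. Put $\tau=\log\max(1,N_0/k)$. If $\tau>0$, then $k<N_0$, so $k\ge C_0\kappa\log(3+N_0/\kappa)\ge\kappa$. In all cases, therefore,
\begin{equation}\label{eq:k}
k\ge C_0\kappa\tau,\qquad k^{1+2/s}\ge C_0s\kappa .
\end{equation}
If $N_0\ge k^2$, then $\tau\ge\frac12\log N_0$. By (T3) and \eqref{eq:pdg}, the first $k$ rows with equal weights then succeed with probability at least $1/2$. Assume from now on that $N_0<k^2$, so that $2^s<k^2$.

\emph{The sample.} Let $\epsilon=\min(\eS,k^{-1/s})$, and let $\cC_j\subset\cS$ be a minimal $2^{-j}\epsilon$-net. Then $|\cC_j|\le ke^\tau2^{js}\le k^{2(j+1)}$. For $y\in\cC_j$ with $j\ge1$, let $y^-$ be a nearest point of $\cC_{j-1}$. Define
\[
\cG_0=\{h_y:y\in\cC_0\},\qquad\cG_j=\{(h_y-h_{y^-})/(2^{1-j}\epsilon):y\in\cC_j\}.
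\]
Each of these functions $f$ is centred and satisfies $\E e^{|f|}\le2$, hence $\E f^2\le2$. Let $J=\lceil\log_2k\rceil$ and $H=10(J+1)\log k$. With probability at least $1/2$, the following hold for all $f\in\cG_j$:
\begin{align}
&\max_i|f(a_i)|\le10(j+1)\log k&&(j\ge0),\label{eq:sup}\\
&\Big|\frac1n\sum_if(a_i)\Big|\le k^{-3/2},\qquad\frac1n\sum_if(a_i)^2\le3&&(j\le J).\label{eq:emp}
\end{align}
Indeed, \eqref{eq:sup} fails with probability at most $2k^4\sum_jk^{-8(j+1)}$. There are at most $e^{C\log^2k}$ functions with $j\le J$. For each of them, (T3) bounds the failure probability of the first part of \eqref{eq:emp} by $2e^{-ck}$. For the second part, Hoeffding's inequality applied to $\min(f^2,H^2)$ gives $e^{-2n/H^4}$, and the truncation has no effect under \eqref{eq:sup}.

\emph{The rounds.} For a probability vector $\omega$, write $\omega(\varphi)=\sum_i\omega_i\varphi(a_i)$. Start from uniform weights. While the support has more than $384k$ elements, let $r\ge192k$ be half its size, rounded down. The $r$ smallest nonzero weights are at most $1/r$. On these $r$ indices, apply the diagonal case of Lemma~\ref{lem:colour} to the matrices $\operatorname{diag}(\omega_i\varphi(a_i))$ for
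\begin{itemize}
\item $\varphi=1$, with $\lambda=0$;
\item $\varphi=f$ and $\varphi=f^2$, where $f\in\cG_j$ and $j\le J$, with $\lambda=\lambda_j:=\sqrt{\tau+2js}$.
\end{itemize}
This is allowed because $\sum e^{-\lambda^2}\le1+2k\sum_{j\ge0}(2/e^2)^{js}\le3k\le r/64$. Replace $\omega_i$ by $\omega_i(1+Q_{ii})$ on these indices. The result is a probability vector with at least $r/4$ fewer nonzero entries. Each $\omega(\varphi)$ changes by at most $9\lambda\sqrt{\omega(\varphi^2)/r}$.

The supports shrink geometrically, so the sum of $r^{-1/2}$ over all rounds is at most $C/\sqrt k$. The total change of $\omega(f^2)$ is thus at most $C\lambda_JH^2/\sqrt k\le C(\log k)^5/\sqrt k\le C$. So $\omega(f^2)\le C$ throughout, and the final weights satisfy
\[
|\omega(f)|\le k^{-3/2}+C\lambda_j/\sqrt k\qquad(f\in\cG_j,\ j\le J).
\]

\emph{Chaining.} Follow the parents of a point $y\in\bigcup_j\cC_j$, and use \eqref{eq:sup} at the levels beyond $J$. This gives
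\begin{align*}
|\omega(h_y)|&\le2k^{-3/2}+C\sqrt{\frac\tau k}+\frac{C\epsilon}{\sqrt k}\sum_{j=1}^J2^{-j}\lambda_j+C\epsilon\sum_{j>J}2^{-j}(j+1)\log k\\
&\le\frac C{\sqrt k}\big(\sqrt\tau+\sqrt s\,k^{-1/s}\big).
\end{align*}
By \eqref{eq:k}, this is at most $\delta$ when $C_0$ is large.

If $y\to x$ in $\cS$, then $h_y\to h_x$ in mean and $|\scp ay|^p\to|\scp ax|^p$ pointwise. So $\E|\scp ay|^p\to\E|\scp ax|^p$. The bound therefore extends from the dense set $\bigcup_j\cC_j$ to $\cS$.

\subsection{Optimality of the exponent}

Given $m$, let $n\in[2m,4m)$ be a power of two. Let $a$ be uniform on the rows $a^{(1)},\dots,a^{(n)}$ of a Hadamard matrix whose columns are indexed by $0,\dots,n-1$, with column $0$ all ones. With $\rho=(8m)^{-1/s}$, let
\[
\cS=\{e_0\}\cup\big\{(e_0\pm\rho e_j)/\sqrt{1+\rho^2}:1\le j<n\big\}.
\]
This set has fewer than $8m$ points, all within $\rho$ of $e_0$, so it satisfies Assumption~\ref{as:dim}. Take $p=2$. For $x,y\in\cS$ we have $\E\scp ax^2=1$, $|\scp ax|\le\sqrt2$ and $|\scp a{x-y}|\le\sqrt3\norm{x-y}$. So Assumption~\ref{as:rows} holds with $K=8$.

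Suppose that weights $\omega$, supported on at most $m$ rows, achieve error $\delta$. Put $z=\sum_i(\omega_i-1/n)a^{(i)}$. The error at $e_0$ is $z_0$, and the errors at the two points with index $j$ differ by $4\rho z_j/(1+\rho^2)$. Hence $|z_j|\le\delta/\rho$ for all $j$. By orthogonality of the rows, $\norm z^2=n\sum_i(\omega_i-1/n)^2\ge1/2$. We conclude that $\delta\ge\rho/\sqrt{2n}\ge(8m)^{-1/2-1/s}$. \qed

\end{document}
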